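# Packing and Covering LP Solvers from a Single Potential

Claude

*Autonomous unpublished manuscript*

(A Short Proof of Width-Independence and $O(1/\varepsilon)$-Convergence)

**Abstract**

Allen-Zhu and Orecchia showed that a packing linear program with $N$ nonzero entries can be solved to multiplicative error $\varepsilon$ in time $\widetilde O(N\varepsilon^{-1})$, and a covering linear program in time $\widetilde O(N\varepsilon^{-1.5})$. Wang, Rao and Mahoney improved the second bound to $\widetilde O(N\varepsilon^{-1})$.

We give one short, self-contained proof of all these bounds. A single randomized algorithm solves both programs at once in expected time $O(N\varepsilon^{-1}\log(2m))$, where $m$ is the number of packing constraints. This also saves logarithmic factors. The algorithm has a constant step size, starts from zero, and never truncates a gradient. Its analysis consists of two calculations, which together show that a relaxed duality gap does not increase in expectation.

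# 1 Introduction

Packing and covering linear programs (LPs) are specified by a non-negative matrix $A\in\mathbb R_{\ge0}^{m\times n}$. After its rows and columns are rescaled, they read

$$\text{Packing LP:}\qquad \max_{x\ge0}\{\mathbb 1^Tx : Ax\le \mathbb 1\}\ ,\tag{1.1}$$

$$\text{Covering LP:}\qquad \min_{y\ge0}\{\mathbb 1^Ty : A^Ty\ge \mathbb 1\}\ .\tag{1.2}$$

A zero row can be deleted, and a zero column makes (1.1) unbounded, so we assume that $A$ has neither. Its number $N$ of nonzero entries is then at least $\max\{m,n\}$. By duality the two optima equal the same number $\mathsf{OPT}$. The goal is a feasible $x$ of value at least $(1-\varepsilon)\mathsf{OPT}$, or a feasible $y$ of value at most $(1+\varepsilon)\mathsf{OPT}$.

Earlier first-order solvers fall into three groups (see Table 1).

**Width-Dependent Solvers.** Multiplicative weights [14], smoothing [11] and mirror prox [10] all apply to these LPs, and the last two converge at rate $1/\varepsilon$. Their running times grow with the *width* $\mathsf{OPT}\cdot\max_{j,i}A_{ji}$, which can be arbitrarily large.

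**Width-Independent Solvers with Slower Convergence.** Luby and Nisan [9] removed the width while keeping the running time nearly linear in $N$. Later work reduced the dependence on the error to $\varepsilon^{-2}$ [8, 18], and Diakonikolas and Orecchia [5] gave a simplified primal-dual analysis at that rate.

**Width-Independent Solvers with $1/\varepsilon$ Convergence.** We know of three proofs.

- Allen-Zhu and Orecchia [3] treat packing by coupling a mirror step with a gradient step on truncated coordinate gradients. Their proof uses a smoothness lemma with two regimes, geometrically growing step sizes, an induction to keep the iterates in a box, and a three-case argument to pay for the truncation. It carries over to "well-behaved" covering LPs. General covering LPs need another algorithm and a longer analysis, which gives $\varepsilon^{-1.5}$.
- Wang, Rao and Mahoney [16] make any covering LP well-behaved by replacing each variable with logarithmically many copies. They then run the analysis of [3].
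- Diakonikolas and Kornowski [4] recently obtained a deterministic, parallel solver for both LPs. It applies a variant of mirror prox to a logarithmic game. Its regularizer is defined by a transport problem, and each proximal step calls an inner iterative method.

| Paper | Problem | Running Time |
|---|---|---|
| Luby and Nisan [9] | both | $O(N\log^2N/\varepsilon^4)$ |
| Young [18] | both | $O(N\log N/\varepsilon^2)$ |
| Koufogiannakis and Young [8] | both | $O(N+(n+m)\log N/\varepsilon^2)$ |
| Allen-Zhu and Orecchia [3] | packing, well-behaved covering | $O(N\log(nm/\varepsilon)\log(1/\varepsilon)/\varepsilon)$ |
| Allen-Zhu and Orecchia [3] | covering | $O(N\log(nm/\varepsilon)\log(1/\varepsilon)/\varepsilon^{1.5})$ |
| Wang, Rao and Mahoney [16] | covering | $O(N\log^2(nm/\varepsilon)\log(1/\varepsilon)/\varepsilon)$ |
| Diakonikolas and Kornowski [4] | both | $O(N\log m\log(nm/\varepsilon)/\varepsilon)$, plus inner solves |
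| **Theorem 1.1** | both | $O(N\log(2m)/\varepsilon)$ |

Table 1: Nearly linear-time, width-independent solvers.

## 1.1 Our Results

**Theorem 1.1.** *There is a randomized algorithm that, given $A$ and $\varepsilon\in(0,1]$, runs in expected time $O(N\log(2m)/\varepsilon)$ and returns $\bar x$ feasible for (1.1) and $\bar y$ feasible for (1.2) such that*
$$\mathbb 1^T\bar y\le(1+\varepsilon)\,\mathbb 1^T\bar x\ .$$
*In particular, $\mathbb 1^T\bar x\ge(1-\varepsilon)\mathsf{OPT}$ and $\mathbb 1^T\bar y\le(1+\varepsilon)\mathsf{OPT}$.*

This gives the guarantees of all three main theorems of [3] (Theorems 3.4, 5.3 and 6.6 with their corollaries; see Remark 3.7), through a different algorithm. It needs neither a well-behavedness assumption nor an initial approximate solution. Like the solvers of [3, 16], and unlike that of [4], ours is randomized and sequential.

## 1.2 Main Challenge and Our Approach

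**Unbounded Gradients.** Suppose the packing constraints are replaced by exponential penalties. The partial derivatives of the resulting objective are then unbounded, and so is its curvature. The proofs in [3, 16] truncate the derivatives and account separately for the discarded part.

**Our High-Level Approach.** We let $x$ and $y$ grow with a time parameter $t$. Each $x_i$ moves with a velocity $z_i\in[0,1]$, in suitable units, and $y$ accumulates the penalties. Each iteration also examines one random velocity. Its target value is the deficit of the $i$-th covering constraint, clipped to $[0,1]$. If the correction $s_i$ to this velocity points in a descent direction, we make it and also move $x_i$ by $s_i/2$ units.

Let $g_i$ be the negative partial derivative. The move gains $g_is_i/2$ to first order and loses at most $(1-g_i)s_i^2/4$ to second order. Because $|s_i|\le1$, the part of the loss that involves $g_i$ is at most half of the gain, however large $|g_i|$ is. The remaining $s_i^2/4$ is paid for by correcting the velocity. This replaces truncation.

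Our potential contains both $x$ and $y$, so the same calculation also solves the covering LP.

**Origins of the Ingredients.** From [3] we take the exponential penalty without a logarithm, the unit $1/\|A_{:i}\|_\infty$ for coordinate $i$, uniform sampling, and the key observation that non-negativity bounds the coordinate curvature in terms of the coordinate gradient. Averaging the penalties to obtain a dual solution is classical [17], and repairing that solution through the largest entry of each column follows [2].

Alternating deterministic motion with random jumps is a form of accelerated coordinate descent [7], close to the continuized acceleration of [6]. Smoothed duality gaps and dual averaging are due to Nesterov [12, 13]. Related primal-dual coordinate methods with sparse or lazy updates appear in [1, 15]. Our contribution is the particular update rule and the potential that analyzes it. The proof uses no result from these papers.

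**Arithmetic Precision.** As in the proofs of [3], arithmetic operations and exponentials are exact and have unit cost. We do not study bit complexity.

**Roadmap.** Section 2 defines the potential and turns a bound on it into LP solutions. Section 3 gives the solver and bounds the potential. Appendix A implements an iteration in expected time $O(N/n)$.

# 2 Relaxation of the Duality Gap

**Notations.** Columns are indexed by $i\in[n]$ and rows by $j\in[m]$. Let $j(i)$ be a row that holds the largest entry of column $i$, and put $w_i=1/A_{j(i),i}$. Thus
$$0\le A_{ji}w_i\le1\qquad\text{for all } i,j\ .\tag{2.1}$$
Multiplying $A$ by a scalar only rescales the solutions, so we assume $\max_iw_i=1$. We write $r_+=\max\{r,0\}$ and $\mathrm{clip}(r)=\min\{r_+,1\}$.

**Fact 2.1.** $1\le\mathsf{OPT}\le m$.

*Proof.* If $w_i=1$, then $x=\mathbf e_i$ is feasible for (1.1). Every column has an entry that is at least $1$, so $y=\mathbb 1$ is feasible for (1.2). □

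**Our Potential.** For $r\in\mathbb R$ and $z\in[0,1]$, define
$$\phi(r)=\max_{u\in[0,1]}\Big\{ru-\frac{u^2}2\Big\}\qquad\text{and}\qquad D(r,z)=\phi(r)-rz+\frac{z^2}2\ .$$

**Fact 2.2.**

*(a) $\phi$ is convex and differentiable, $\phi'=\mathrm{clip}$, and $\phi(r)\ge(r-\frac12)_+$.*

*(b) $D(r,z)\ge\frac12(\mathrm{clip}(r)-z)^2$ and $D(r,\mathrm{clip}(r))=0$.*

*Proof.* The maximum is attained at $\zeta=\mathrm{clip}(r)$. Hence $\phi(r)$ equals $0$, $r^2/2$ and $r-\frac12$ on $(-\infty,0]$, $[0,1]$ and $[1,\infty)$ respectively, which gives (a). For (b), expanding shows $D(r,z)=(r-\zeta)(\zeta-z)+\frac12(\zeta-z)^2$. The first term is non-negative because $\zeta$ is the point of $[0,1]$ nearest to $r$. □

A *state* consists of $x\in\mathbb R^n_{\ge0}$, $y\in\mathbb R^m_{\ge0}$, $z\in[0,1]^n$ and $t\ge0$. It determines the *penalties* $p\in\mathbb R^m$ and the *deficits* $r\in\mathbb R^n$:
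$$p_j=\frac1m\,e^{(Ax)_j-t}\ ,\qquad r_i=t-(A^Ty)_i\ .$$
The potential of the state is
$$\Phi=\mathbb 1^Ty-\mathbb 1^Tx+\mathbb 1^Tp+\sum_{i=1}^nw_i\big(\phi(r_i)+D(r_i,z_i)\big)\ .\tag{2.2}$$
The first two terms are a duality gap. The terms $p_j$ and $\phi(r_i)$ charge for violating $Ax\le t\mathbb 1$ and $A^Ty\ge t\mathbb 1$. The term $D(r_i,z_i)$ measures how far the velocity $z_i$ is from its target.

The next proposition shows that it suffices to keep $\Phi$ bounded while $t$ grows.

**Proposition 2.3.** *Given a state with $t\ge1$, let $\rho=\max\{t,\|Ax\|_\infty\}$ and*
$$\bar x=\frac x\rho\ ,\qquad \bar y=\frac1{t-\frac12}\Big(y+\sum_iw_i\big(r_i-\tfrac12\big)_+\,\mathbf e_{j(i)}\Big)\ .\tag{2.3}$$
*Then $\bar x$ is feasible for (1.1), $\bar y$ is feasible for (1.2), and*
$$\big(t-\tfrac12\big)\big(\mathbb 1^T\bar y-\mathbb 1^T\bar x\big)\le\Phi+\big(\tfrac12+2\ln m\big)\mathsf{OPT}\ .$$

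*Proof.* Clearly $A\bar x\le\mathbb 1$. Since $A_{j(i),i}w_i=1$, we also have
$$(t-\tfrac12)(A^T\bar y)_i\ge(t-r_i)+(r_i-\tfrac12)_+\ge t-\tfrac12\ ,$$
so $\bar y$ is feasible. By Fact 2.2.a,
$$(t-\tfrac12)\,\mathbb 1^T\bar y\le\mathbb 1^Ty+\sum_iw_i\phi(r_i)\ .\tag{2.4}$$

Put $v=\rho-t-2\ln m$. We claim that $v\,\mathbb 1^T\bar x\le\mathbb 1^Tp$. This is clear if $v\le0$. If $v>0$, then $\rho=\|Ax\|_\infty$, so $\mathbb 1^Tp\ge e^{\rho-t}/m=me^v\ge v\,\mathbb 1^T\bar x$ by Fact 2.1. As $\mathbb 1^Tx=\rho\,\mathbb 1^T\bar x$, the claim says
$$-(t+2\ln m)\,\mathbb 1^T\bar x\le\mathbb 1^Tp-\mathbb 1^Tx\ .\tag{2.5}$$
Add (2.4) and (2.5), and use $D\ge0$ and $\mathbb 1^T\bar x\le\mathsf{OPT}$. □

# 3 Our Packing and Covering LP Solver

Besides $p$ and $r$, a state determines
$$g_i=1-(A^Tp)_i\qquad\text{and}\qquad s_i=\mathrm{clip}(r_i)-z_i\in[-1,1]\ .$$
In Algorithm 1, the symbols $p,r,g,s$ always refer to the current state.

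---

**Algorithm 1** $\texttt{DriftKick}(A,\varepsilon)$

**Input:** $A\in\mathbb R^{m\times n}_{\ge0}$, normalized as in Section 2, and $\varepsilon\in(0,1]$.

1. $h\leftarrow\frac1{8n}$ and $T\leftarrow\lceil16n(1+\ln m)/\varepsilon\rceil$.
2. Set $x,y,z,t$ to zero.
3. **Repeat** $T$ times:
   - *Drift.* Set $t\leftarrow t+h$ and $x_i\leftarrow x_i+hw_iz_i$ for every $i$. Then, using the new $p$, set $y\leftarrow y+hp$.
   - *Kick.* Draw $i\in[n]$ uniformly at random. If $g_is_i>0$, set $(x_i,z_i)\leftarrow(x_i+\frac12w_is_i,\ z_i+s_i)$.
4. **Return** the pair $(\bar x,\bar y)$ of (2.3).

---

**Fact 3.1.** *Throughout the algorithm, $x\ge0$, $y\ge0$ and $z\in[0,1]^n$.*

*Proof.* The vector $y$ only grows, and $z_i$ is only ever replaced by $\mathrm{clip}(r_i)$. The quantity $x_i-\frac12w_iz_i$ starts at zero, does not decrease in a drift, and does not change in a kick. □

The drift changes every coordinate, but it can be applied lazily. Appendix A proves the following.

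**Lemma 3.2.** $\texttt{DriftKick}$ *can be implemented in expected time $O(N+TN/n)=O(N\log(2m)/\varepsilon)$.*

## 3.1 Convergence Statement

**Theorem 3.3.** $\texttt{DriftKick}(A,\varepsilon)$ *returns feasible solutions $\bar x$ and $\bar y$ with*
$$\mathbf E\big[\mathbb 1^T\bar y-\mathbb 1^T\bar x\big]\le\varepsilon\,\mathsf{OPT}\ .$$

*Proof of Theorem 1.1 from Theorem 3.3.* Repeat $\texttt{DriftKick}(A,\varepsilon/6)$ independently until its output satisfies $\mathbb 1^T\bar y\le(1+\varepsilon)\mathbb 1^T\bar x$. The gap $\mathbb 1^T\bar y-\mathbb 1^T\bar x$ is non-negative, so by Markov's inequality it is at most $\frac\varepsilon2\mathsf{OPT}$ with probability at least $2/3$. In that event $\mathbb 1^T\bar x\ge\mathsf{OPT}/2$, and the test is passed. The expected number of runs is therefore at most $3/2$, and Lemma 3.2 bounds the expected time. □

We prove Theorem 3.3 in three steps.

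## 3.2 Step 1: Drift Guarantee

**Lemma 3.4** (drift). *A drift changes the potential by*
$$\Delta\Phi\le2h\sum_iw_ig_is_i\ ,$$
*where $g$ and $s$ are evaluated after the drift.*

*Proof.* A drift does not change $z$. For fixed $z$, the potential is convex and differentiable in $(x,y,t)$: each $p_j$ is the exponential of a linear function, each $r_i$ is linear, and
$$\phi(r_i)+D(r_i,z_i)=2\phi(r_i)-r_iz_i+z_i^2/2\ .$$
Hence $\Delta\Phi$ is at most the inner product of the step with the gradient of $\Phi$ at the *end* of the step.

Evaluate $p,r,g,s$ at that endpoint. The step is $\Delta t=h$, $\Delta x_i=hw_iz_i$ and $\Delta y=hp$, so $\Delta r_i=hg_i$. Taking the terms of (2.2) in order,
$$\begin{aligned}
\frac{\Delta\Phi}h&\le\mathbb 1^Tp-\sum_iw_iz_i+\Big(\sum_iw_iz_i(A^Tp)_i-\mathbb 1^Tp\Big)+\sum_iw_i\big(2\,\mathrm{clip}(r_i)-z_i\big)g_i\\
&=\sum_iw_ig_i\big(2\,\mathrm{clip}(r_i)-2z_i\big)=2\sum_iw_ig_is_i\ .\qquad\square
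\end{aligned}$$

## 3.3 Step 2: Kick Guarantee

**Lemma 3.5** (kick). *A kick that draws coordinate $i$ changes the potential by*
$$\Delta\Phi\le-\tfrac14w_ig_is_i\ ,$$
*where $g$ and $s$ are evaluated before the kick.*

*Proof.* If $g_is_i\le0$, nothing changes and the right side is non-negative.

Suppose $g_is_i>0$. The kick leaves $y$, $t$ and $r$ unchanged. It adds $\frac12w_is_i$ to $\mathbb 1^Tx$, multiplies each $p_j$ by $e^{A_{ji}w_is_i/2}$, and makes $D(r_i,z_i)$ zero. Therefore
$$\begin{aligned}
\Delta\Phi&=-\frac{w_is_i}2+\sum_jp_j\big(e^{A_{ji}w_is_i/2}-1\big)-w_iD(r_i,z_i)\\
&\overset{①}{\le}-\frac{w_is_i}2+w_i(A^Tp)_i\Big(\frac{s_i}2+\frac{s_i^2}4\Big)-\frac{w_is_i^2}2\\
&\overset{②}{=}-w_ig_is_i\Big(\frac12+\frac{s_i}4\Big)-\frac{w_is_i^2}4\ \overset{③}{\le}\ -\frac14w_ig_is_i\ .
\end{aligned}$$
Here ① combines $e^v-1\le v+v^2$ for $|v|\le1$, the bound $(A_{ji}w_i)^2\le A_{ji}w_i$ from (2.1), and Fact 2.2.b. Equality ② substitutes $(A^Tp)_i=1-g_i$. Inequality ③ holds because $g_is_i>0$ and $s_i\ge-1$. □

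## 3.4 Step 3: Putting All Together

**Lemma 3.6.** *The final state satisfies $\mathbf E[\Phi]\le1$.*

*Proof.* Initially $\Phi=\mathbb 1^Tp=1$. Condition on the state at the start of an iteration. Lemmas 3.4 and 3.5 evaluate $g$ and $s$ at the same intermediate state, which does not depend on the coordinate about to be drawn. The expected change of $\Phi$ over the iteration is thus at most
$$\Big(2h-\frac1{4n}\Big)\sum_iw_ig_is_i=0\ .\qquad\square$$

*Proof of Theorem 3.3.* The final time is $t=hT\ge(2+2\ln m)/\varepsilon$, so $t-\frac12\ge(\frac32+2\ln m)/\varepsilon$. Proposition 2.3 gives feasibility. Together with Lemma 3.6 and $\mathsf{OPT}\ge1$, it also gives
$$\mathbf E\big[\mathbb 1^T\bar y-\mathbb 1^T\bar x\big]\le\frac{1+(\frac12+2\ln m)\mathsf{OPT}}{t-\frac12}\le\varepsilon\,\mathsf{OPT}\ .\qquad\square$$

**Remark 3.7.** The theorems of [3] are phrased for $\varepsilon\le1/30$ and $\mu=\frac{\varepsilon}{4\ln(nm/\varepsilon)}$, under the same normalization as ours, in terms of the objectives
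$$f^{\mathsf p}_\mu(x)=\mu\sum_je^{((Ax)_j-1)/\mu}-\mathbb 1^Tx\ ,\qquad f^{\mathsf c}_\mu(y)=\mu\sum_ie^{(1-(A^Ty)_i)/\mu}+\mathbb 1^Ty\ .$$
They produce points with $\mathbf E[f^{\mathsf p}_\mu]\le-(1-3\varepsilon)\mathsf{OPT}$ and $\mathbf E[f^{\mathsf c}_\mu]\le(1+9\varepsilon)\mathsf{OPT}$, with $4.6$ in place of $9$ for well-behaved instances.

These bounds also follow from Theorem 1.1. At the points $(1-\frac\varepsilon2)\bar x$ and $(1+\frac\varepsilon2)\bar y$, every exponential is at most $e^{-\varepsilon/(2\mu)}=(\varepsilon/(nm))^2$, so each penalty term totals at most $\mu\le\varepsilon/4$. Hence
$$f^{\mathsf p}_\mu\big((1-\tfrac\varepsilon2)\bar x\big)\le-(1-2\varepsilon)\mathsf{OPT}\ ,\qquad f^{\mathsf c}_\mu\big((1+\tfrac\varepsilon2)\bar y\big)\le(1+2\varepsilon)\mathsf{OPT}\ .$$

# Appendix

## A Proof of Lemma 3.2: Efficient Implementation of `DriftKick`

We keep $t$, $z$ and the numbers $a_j=\sum_iA_{ji}w_iz_i$ up to date. Each $x_i$ and each pair $(p_j,y_j)$ is stored with the number of the iteration in which it was last refreshed. A drift only advances $t$ and the iteration counter.

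We will refresh $x_i$ before every change of $z_i$, and $(p_j,y_j)$ before every change of $a_j$. All drifts pending for a stored quantity then took place under the current $z_i$ or $a_j$. Each of them adds $hw_iz_i$ to $x_i$, and multiplies $p_j$ by $q_j=e^{h(a_j-1)}$. So $\ell$ pending drifts are applied by
$$x_i\leftarrow x_i+\ell hw_iz_i\ ,\qquad (p_j,\,y_j)\leftarrow\big(q_j^\ell p_j,\ \ y_j+hp_j(q_j+q_j^2+\dots+q_j^\ell)\big)\ .$$
This takes $O(1)$ time, since $q_j^\ell=e^{\ell h(a_j-1)}$ and the geometric sum equals $q_j(q_j^\ell-1)/(q_j-1)$, or $\ell$ if $q_j=1$.

When coordinate $i$ is drawn, we refresh $x_i$ and all rows $j$ with $A_{ji}>0$, and compute $g_i$ and $s_i$ from them. If $g_is_i>0$, we update $x_i$ and $z_i$, and for the same rows we set
$$p_j\leftarrow p_je^{A_{ji}w_is_i/2}\ ,\qquad a_j\leftarrow a_j+A_{ji}w_is_i\ .$$
No other row is affected. The cost is proportional to the number of nonzero entries in column $i$, whose expectation is $N/n$. Normalizing $A$, initializing, refreshing everything at the end, and computing (2.3) take $O(N)$ time in total. □
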